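\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{conj}[equation]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\zu}{\zeta^{\mathfrak{u}}}
\newcommand{\ad}{\mathrm{ad}}

\title{Totally odd finite multiple zeta values of level two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaneko, Murakami and Yoshihara conjectured that the finite multiple zeta values of level two with odd entries form a basis of the space of all such values. We prove that their motivic lifts are linearly independent, in every weight and depth, for the indices in which each string of consecutive entries greater than $1$ has length at most three or has all its entries in $\{3,5,7\}$. This proves the motivic form of the conjecture up to weight $17$. In large weight $k$ it gives more than $1.615^k$ independent elements, where the conjectured number has order $(1.618\ldots)^k$. We reduce the full motivic conjecture, which remains open, to the invertibility of two explicit families of matrices.
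\end{abstract}

\subjclass[2020]{Primary 11M32, Secondary 11A07}
\keywords{Finite multiple zeta values, Euler sums, mixed Tate motives}

\maketitle

\section{Introduction}

Let $\cA=\prod_p\mathbb{F}_p/\bigoplus_p\mathbb{F}_p$, where $p$ runs over the primes. This ring is a $\Q$-algebra. For an index $\mathbf{k}=(k_1,\dots,k_r)$ of positive integers, the finite multiple zeta value of level two is
\[
\zeta^{(2)}_{\cA}(\mathbf{k})=\Big(\sum_{0<m_1<\cdots<m_r<p/2}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}\bmod p\Big)_p\in\cA .
\]
The index has depth $r$ and weight $k=k_1+\cdots+k_r$. It is called totally odd if every $k_i$ is odd. The number of totally odd indices of weight $k\geq1$ is the Fibonacci number $F_k$, with $F_1=F_2=1$.

These values are combinations of the finite Euler sums
\[
\zeta_{\cA}\binom{k_1,\dots,k_r}{\epsilon_1,\dots,\epsilon_r}
=\Big(\sum_{0<n_1<\cdots<n_r<p}\frac{\epsilon_1^{n_1}\cdots\epsilon_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}}\bmod p\Big)_p,\qquad \epsilon_i\in\{\pm1\}.
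\]
Indeed, the substitution $n_i=2m_i$ gives
\begin{equation}\label{avg}
\zeta^{(2)}_{\cA}(\mathbf{k})=2^{k-r}\sum_{\epsilon\in\{\pm1\}^r}\zeta_{\cA}\binom{\mathbf{k}}{\epsilon}.
\end{equation}

Kaneko, Murakami and Yoshihara \cite{KMY} studied the values $\zeta^{(2)}_{\cA}(\mathbf{k})$ as a level two version of the finite multiple zeta values of Kaneko and Zagier \cite{Kan}. Numerical experiments led them to the following conjecture.

\begin{conj}[Kaneko, Murakami, Yoshihara]\label{kmy}
For $k\geq1$, the values $\zeta^{(2)}_{\cA}(\mathbf{k})$ with $\mathbf{k}$ totally odd of weight $k$ form a basis of the $\Q$-span of all finite multiple zeta values of level two and weight $k$.
\end{conj}

As for real multiple zeta values, one can separate the algebraic content of such a conjecture from its arithmetic content by passing to motives. Let $\cO=\bigoplus_k\cO_k$ be the ring of functions on the unipotent motivic Galois group of $\mathbb{Z}[\frac12]$. By Deligne and Goncharov \cite{DG}, $\dim\cO_k=F_k$ for $k\geq1$. Each $\zeta^{(2)}_{\cA}(\mathbf{k})$ has a natural lift $Z(\mathbf{k})\in\cO_k$, which we recall in Section \ref{mot}. The motivic form of Conjecture \ref{kmy} reads as follows.

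\begin{conj}\label{mkmy}
The elements $Z(\mathbf{k})$ with $\mathbf{k}$ totally odd of weight $k$ form a basis of $\cO_k$.
\end{conj}

This implies the spanning assertion of Conjecture \ref{kmy}. It implies all of Conjecture \ref{kmy} if the period map $\cO\to\cA$ is injective, as is expected.

Several bases are known for the neighbouring real sums. Deligne \cite{Del} and Glanois \cite{Gla} gave bases of motivic Euler sums with odd entries and one alternating sign. For the sums over odd integers, Murakami \cite{Mur} treated the entries $\{2,3\}$ and Charlton \cite{Cha} the entries $\{1,2\}$. All these proofs are $2$-adic. Totally odd sums over odd integers are the subject of a basis conjecture of Kaneko and Tsumura \cite{KT}. Jin and Li \cite{JL} proved their motivic independence in depths two and three by diagonal dominance. We know of no earlier result on Conjecture \ref{mkmy} in unbounded depth.

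A \emph{run} of an index is a maximal string of consecutive entries greater than $1$. We call a totally odd index \emph{good} if each of its runs either has length at most three or has all its entries in $\{3,5,7\}$. For example, $(11,3,25,1,1,7,3,5,5,7,3,1,9)$ is good. Our main result is the following.

\begin{Thm}\label{main}
The elements $Z(\mathbf{k})$, with $\mathbf{k}$ good, are linearly independent over $\Q$.
\end{Thm}

Counting the good indices, we obtain:

\begin{Thm}\label{count}
$(i)$ Conjecture \ref{mkmy} holds for $k\leq17$.\\
$(ii)$ For all large $k$, the elements $Z(\mathbf{k})$ with $\mathbf{k}$ totally odd of weight $k$ span a space of dimension greater than $1.615^k$.
\end{Thm}

For comparison, $F_k$ grows like $(1.618\ldots)^k$. Through the period map we also get unconditional statements in $\cA$.

\begin{Thm}\label{fin}
$(i)$ Every finite Euler sum of weight $k\leq17$ is a $\Q$-linear combination of values $\zeta^{(2)}_{\cA}(\mathbf{k})$ with $\mathbf{k}$ totally odd of weight $k$.\\
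$(ii)$ The same holds in every weight for finite Euler sums of depth at most three, and in every odd weight for those of depth four. In these cases only indices $\mathbf{k}$ of depth at most three are needed.
\end{Thm}

We do not prove Conjecture \ref{mkmy} in full. The first indices that we miss are the four permutations of $(9,3,3,3)$, out of $2584$ in weight $18$. The next theorem identifies what remains. It refers to explicit linear maps $M^0_s$ and $M^1_s$, defined in Section \ref{red}, whose matrices are indexed by the runs of length $s$.

\begin{Thm}\label{equiv}
Conjecture \ref{mkmy} holds in all weights if and only if $M^0_s$ and $M^1_s$ are bijective for all $s\geq1$.
\end{Thm}

In Section \ref{mot} we define the elements $Z(\mathbf{k})$ and compute the motivic Galois action on them. In Section \ref{red} we show that the entries equal to $1$ split this action into blocks, with one tensor factor for each run. Section \ref{short} deals with short runs. In Section \ref{long} we treat runs of arbitrary length. Their matrices need not be diagonally dominant, but Lazard elimination reduces them to matrices that are. The theorems above are proved at the end of that section.

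\section{Motivic finite multiple zeta values of level two}\label{mot}

The background for this section can be found in \cite{DG}, \cite{Gla} and \cite{Hir}.

\subsection{Mixed Tate motives over $\mathbb{Z}[\frac12]$}

Let $\mathcal{U}$ be the pro-unipotent radical of the Tannakian group of mixed Tate motives over $\mathbb{Z}[\frac12]$, and let $\cO=\cO(\mathcal{U})$. This is a graded Hopf algebra. It contains Goncharov's motivic iterated integrals \cite{Gon} on the points $0,1,-1$, with their usual regularization. We write the coproduct $\Delta$ with the subsequence in the right factor, as in \cite{Hir}. The motivic Euler sums are
\[
\zu\binom{k_1,\dots,k_r}{\epsilon_1,\dots,\epsilon_r}
=(-1)^rI^{\mathfrak{u}}(0;\eta_1,\{0\}^{k_1-1},\dots,\eta_r,\{0\}^{k_r-1};1),
\qquad \eta_i=\epsilon_i\cdots\epsilon_r .
\]
In depth one we write $\zu(m)=\zu\binom{m}{1}$, and we have
\begin{equation}\label{depthone}
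\zu(1)=0,\qquad \zu\binom{1}{-1}=-\log^{\mathfrak{u}}2,\qquad
\zu\binom{m}{-1}=(2^{1-m}-1)\zu(m)\quad(m\geq2).
\end{equation}

By \cite{DG}, the graded Lie algebra of $\mathcal{U}$ is free, and $\log^{\mathfrak{u}}2,\zu(3),\zu(5),\dots$ form a basis of the primitive elements of $\cO$. Choose homogeneous free generators $\sigma_1,\sigma_3,\sigma_5,\dots$ with $\sigma_1(\log^{\mathfrak{u}}2)=1$ and $\sigma_m(\zu(m))=1$ for $m\geq3$. Then
\[
\partial_m=(\sigma_m\otimes\mathrm{id})\circ\Delta
\]
is a derivation of $\cO$ which lowers the weight by $m$. The graded dual of $\cO$ is the free associative algebra on the $\sigma_m$, so we have:

\begin{lem}[Deligne, Goncharov]\label{dual}
The maps $\partial_{m_1}\cdots\partial_{m_r}:\cO_k\to\Q$, with $(m_1,\dots,m_r)$ totally odd of weight $k$, form a basis of the dual of $\cO_k$.
\end{lem}

Let $C_r\subset\cO$ be the subspace killed by all products of $r+1$ of the $\partial_m$. This is the coradical filtration. We have $C_{-1}=0$, $C_0=\Q$, $\partial_mC_r\subset C_{r-1}$ and $C_rC_s\subset C_{r+s}$. By Lemma \ref{dual}, the dimension of $C_r\cap\cO_k$ is the number of totally odd indices of weight $k$ and depth at most $r$.

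\subsection{Motivic lifts of the finite values}

The symmetric Euler sums (compare \cite{Tas}) are
\[
\zeta^{S}\binom{k_1,\dots,k_r}{\epsilon_1,\dots,\epsilon_r}
=\sum_{j=0}^r\Big(\prod_{i=j+1}^r(-1)^{k_i}\epsilon_i\Big)
\zu\binom{k_1,\dots,k_j}{\epsilon_1,\dots,\epsilon_j}
\zu\binom{k_r,\dots,k_{j+1}}{\epsilon_r,\dots,\epsilon_{j+1}},
\]
where the empty index has value $1$. In view of \eqref{avg} we define
\[
Z(\mathbf{k})=2^{k-r}\sum_{\epsilon\in\{\pm1\}^r}\zeta^{S}\binom{\mathbf{k}}{\epsilon}\in\cO_k .
\]

The link with $\cA$ is the following known result. It combines Jarossay's expansion of prime harmonic sums in $p$-adic cyclotomic multiple zeta values \cite{Jar} with Chatzistamatiou's integrality theorem \cite{Chz}. In level one the statement goes back to Akagi, Hirose and Yasuda; see also \cite{Ros}.

\begin{prop}\label{per}
Reduction modulo $p$ of the normalized $p$-adic periods defines a $\Q$-algebra homomorphism $\mathrm{per}:\cO\to\cA$ which sends $\zeta^S\binom{\mathbf{k}}{\epsilon}$ to $\zeta_{\cA}\binom{\mathbf{k}}{\epsilon}$ for all $\mathbf{k}$ and $\epsilon$.
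\end{prop}

In particular $\mathrm{per}(Z(\mathbf{k}))=\zeta^{(2)}_{\cA}(\mathbf{k})$. We use Proposition \ref{per} only in the proof of Theorem \ref{fin}.

\subsection{Motivic Galois action}

Consider the generating series
\[
P_r\binom{x_1,\dots,x_r}{\epsilon_1,\dots,\epsilon_r}
=\sum_{\mathbf{k}}\zu\binom{\mathbf{k}}{\epsilon}\prod_{i=1}^rx_i^{k_i-1},
\qquad
Z_r(x_1,\dots,x_r)=\sum_{\mathbf{k}}Z(\mathbf{k})\prod_{i=1}^rx_i^{k_i-1}.
\]
For odd $m$ put $c_m(\epsilon)=\sigma_m\big(\zu\binom{m}{\epsilon}\big)$. The next lemma is the graded form of Goncharov's coproduct formula. It is proved, coefficient by coefficient, in \cite[Section 2]{Hir}.

\begin{lem}\label{gon}
The coefficients of $P_r$ lie in $C_r$. For $r\geq1$ and odd $m$ we have, modulo $C_{r-2}$,
\begin{align*}
\partial_mP_r\binom{x_1,\dots,x_r}{\epsilon_1,\dots,\epsilon_r}
\equiv{}&c_m(\epsilon_1)x_1^{m-1}P_{r-1}\binom{x_2,\dots,x_r}{\epsilon_2,\dots,\epsilon_r}\\
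&+\sum_{i=1}^{r-1}c_m(\epsilon_{i+1})(x_{i+1}-x_i)^{m-1}P_{r-1}\binom{\dots,x_i,\dots}{\dots,\epsilon_i\epsilon_{i+1},\dots}\\
&-\sum_{i=1}^{r-1}c_m(\epsilon_{i})(x_{i+1}-x_i)^{m-1}P_{r-1}\binom{\dots,x_{i+1},\dots}{\dots,\epsilon_i\epsilon_{i+1},\dots}.
\end{align*}
In the last two lines the displayed column replaces the columns $i$ and $i+1$.
\end{lem}

It follows that $Z(\mathbf{k})\in C_r$ if $\mathbf{k}$ has depth $r$. For a series $H$ in $r-1$ variables, write $H(\widehat{x_i})$ for its value at $x_1,\dots,x_r$ with $x_i$ omitted, and put
\[
\nabla_mH=\sum_{i=1}^{r-1}(x_{i+1}-x_i)^{m-1}\big(H(\widehat{x_{i+1}})-H(\widehat{x_i})\big).
\]

\begin{prop}\label{action}
For $r\geq1$ we have, modulo $C_{r-2}$,
\begin{align*}
\partial_1Z_r&\equiv-2Z_{r-1}(\widehat{x_r}),\\
\partial_mZ_r&\equiv x_1^{m-1}Z_{r-1}(\widehat{x_1})-(2^m-1)x_r^{m-1}Z_{r-1}(\widehat{x_r})+\nabla_mZ_{r-1}
\qquad(m\geq3\text{ odd}).
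\end{align*}
\end{prop}

\noindent{\bf Proof:}
Put
\[
E_r=\sum_{\epsilon}P_r\binom{2x_1,\dots,2x_r}{\epsilon_1,\dots,\epsilon_r},\qquad
G_r=(-1)^r\sum_{\epsilon}\epsilon_1\cdots\epsilon_r\,P_r\binom{-2x_r,\dots,-2x_1}{\epsilon_r,\dots,\epsilon_1}.
\]
The definition of $Z(\mathbf{k})$ says that
\begin{equation}\label{prod}
Z_r(x_1,\dots,x_r)=\sum_{j=0}^rE_j(x_1,\dots,x_j)\,G_{r-j}(x_{j+1},\dots,x_r).
\end{equation}
Let $a=2^{m-1}(c_m(1)+c_m(-1))$ and $b=2^{m-1}(c_m(1)-c_m(-1))$. By \eqref{depthone}, $(a,b)=(-1,1)$ if $m=1$, and $(a,b)=(1,2^m-1)$ if $m\geq3$.

Sum Lemma \ref{gon} over the signs. In the terms with index $i$, first sum over $(\epsilon_i,\epsilon_{i+1})$ with $\epsilon_i\epsilon_{i+1}$ fixed; this does not change $\epsilon_1\cdots\epsilon_r$. As $m-1$ is even, we get
\[
\partial_mE_r\equiv a\,x_1^{m-1}E_{r-1}(\widehat{x_1})+a\nabla_mE_{r-1},\qquad
\partial_mG_r\equiv-b\,x_r^{m-1}G_{r-1}(\widehat{x_r})+a\nabla_mG_{r-1}.
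\]
In the last term, the sign caused by reversing the variables cancels the sign $(-1)^r/(-1)^{r-1}$.

Now apply the Leibniz rule to \eqref{prod}. A term which merges the positions $i$ and $i+1$ occurs in $\partial_mE_j$ when $j\geq i+1$, and in $\partial_mG_{r-j}$ when $j\leq i-1$. These values of $j$ give each splitting of the remaining $r-1$ variables exactly once. Hence
\[
\partial_mZ_r\equiv a\,x_1^{m-1}Z_{r-1}(\widehat{x_1})-b\,x_r^{m-1}Z_{r-1}(\widehat{x_r})+a\nabla_mZ_{r-1}.
\]
This is the assertion for $m\geq3$. For $m=1$, use $\nabla_1H=H(\widehat{x_r})-H(\widehat{x_1})$.
$\hfill\Box$\\

We now extract the totally odd part. Let $T=\Q\langle y_0,y_1,y_2,\dots\rangle$ be the free associative algebra, with $y_n$ of weight $2n+1$. We identify the word $w=y_{n_1}\cdots y_{n_r}$ with the index $(2n_1+1,\dots,2n_r+1)$, so that $Z(w)$ is the coefficient of $x_1^{2n_1}\cdots x_r^{2n_r}$ in $Z_r$.

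For $z\in T$ let $L_z$ and $R_z$ be left and right multiplication by $z$. We abbreviate $L_{y_n}$ and $R_{y_n}$ to $L_n$ and $R_n$. For $n\geq1$ let $\delta_n$ be the derivation of $T$ with
\begin{equation}\label{delta}
\delta_n(y_l)=\sum_{i=0}^{n}\binom{2n}{2i}[y_{l+n-i},y_i].
\end{equation}
The substitution $i\mapsto n-i$ shows that $\delta_n(y_0)=0$. Define
\[
\varphi_0=-2R_0,\qquad \varphi_n=L_n-(2^{2n+1}-1)R_n+\delta_n\quad(n\geq1),
\]
and let $\Phi:T\to T$ be the linear map with
\[
\Phi(y_{n_1}\cdots y_{n_r})=\varphi_{n_r}\cdots\varphi_{n_1}(1).
\]
It preserves the length and the weight of words.

\begin{prop}\label{matrix}
For a word $w$ of length $r$, the number $\partial_{2n_1+1}\cdots\partial_{2n_r+1}Z(w)$ is the coefficient of $w$ in $\Phi(y_{n_1}\cdots y_{n_r})$.
\end{prop}

\noindent{\bf Proof:}
Consider the part of $(x_{2}-x_1)^{2n}(x_1^{e}-x_{2}^{e})$ which is even in both variables. It is zero if $e$ is odd. If $e=2l$, it corresponds to the right side of \eqref{delta}. So, taking the part of Proposition \ref{action} which is even in every variable, we find that the series $\mathbf{Z}_r=\sum_wZ(w)\,w$, summed over the words of length $r$, satisfy
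\[
\partial_{2n+1}\mathbf{Z}_r\equiv\varphi_n(\mathbf{Z}_{r-1})\pmod{C_{r-2}}.
\]
Here $\partial_{2n+1}$ acts on the coefficients and $\varphi_n$ acts on the words, so the two kinds of operators commute. Any $r-1$ further derivations kill $C_{r-2}$. The claim follows by induction from $\mathbf{Z}_0=1$.
$\hfill\Box$

\section{Reduction to runs}\label{red}

Let $T'=\Q\langle y_1,y_2,\dots\rangle$, and let $T'_s$ be the span of its words of length $s$. For $n\geq1$ let $d_n$ be the derivation of $T'$ with
\begin{equation}\label{dn}
d_n(y_l)=\sum_{i=1}^{n-1}\binom{2n}{2i}[y_{l+n-i},y_i].
\end{equation}
For $\kappa\in\{0,1\}$ define operators on $T'$ by
\begin{equation}\label{psi}
\psi^{\kappa}_n=-(2^{2n+1}-2)R_n-\kappa L_n+d_n .
\end{equation}
We attach to them the linear maps
\begin{align*}
\Psi^{\kappa}&:T'\to T', & y_{n_1}\cdots y_{n_s}&\mapsto\psi^{\kappa}_{n_s}\cdots\psi^{\kappa}_{n_1}(1),\\
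M^{\kappa}_s&:T'_s\to T'_s, & wy_n&\mapsto\psi^{\kappa}_n(w).
\end{align*}
Both preserve length and weight, so they are direct sums of finite square matrices. If $\Psi^\kappa_s$ is the restriction of $\Psi^\kappa$ to $T'_s=T'_{s-1}\otimes T'_1$, then
\begin{equation}\label{rec}
\Psi^{\kappa}_s=M^{\kappa}_s\circ(\Psi^{\kappa}_{s-1}\otimes\mathrm{id}).
\end{equation}

Every word of $T$ can be written uniquely as $w_0y_0w_1y_0\cdots y_0w_j$, where the $w_i$ are possibly empty words of $T'$. We call $w_i$ its $i$-th segment. The nonempty segments are the runs. The \emph{shape} of the word is $(j;s_0,\dots,s_j)$, where $s_i$ is the length of $w_i$. We order the shapes lexicographically.

\begin{prop}\label{tri}
For a word $w=w_0y_0w_1y_0\cdots y_0w_j$, the difference
\[
\Phi(w)-(-2)^j\,\Psi^0(w_0)\,y_0\,\Psi^1(w_1)\,y_0\cdots y_0\,\Psi^1(w_j)
\]
is a linear combination of words whose shape is larger than that of $w$.
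\end{prop}

\noindent{\bf Proof:}
The operator $\varphi_0$ appends a letter $y_0$. Let $n\geq1$. As $\delta_n(y_0)=0$, no term of $\varphi_n$ removes a letter $y_0$. The terms with $i=0$ and $l\geq1$ in \eqref{delta} create one. They lead to words with more than $j$ letters $y_0$, so we may discard them.

Each remaining term of $\varphi_n$ lengthens one existing segment by one letter and leaves the others unchanged. When we apply the operator belonging to a letter of $w_h$, the existing segments are those numbered $0,\dots,h$. Hence a resulting word has a shape $(j;s_0',\dots,s_j')$ with
\[
s'_0+\cdots+s'_h\geq s_0+\cdots+s_h\qquad(0\leq h\leq j).
\]
Equality holds for all $h$ exactly when each operator acts on the last existing segment. In all other cases the shape is larger than that of $w$.

It remains to compute the action on the last segment. The terms $i=n$ of \eqref{delta} give the inner derivation $R_n-L_n$ of $T'$. The terms $1\leq i\leq n-1$ give $d_n$. Adding $-(2^{2n+1}-1)R_n$, we obtain $\psi^1_n$. The term $L_n$ of $\varphi_n$ acts on the last segment only when this is segment $0$, and then we obtain $\psi_n^1+L_n=\psi^0_n$.
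$\hfill\Box$

\section{Runs of length at most three}\label{short}

We recall the classical criterion of L\'evy and Desplanques. For a vector written in a given basis, $\|\cdot\|$ denotes the sum of the absolute values of its coordinates.

\begin{lem}\label{dom}
Let $M$ be an endomorphism of a finite-dimensional $\Q$-vector space with a given basis. Suppose that for each basis vector $b$ there is a number $\beta_b$ with $\|Mb-\beta_bb\|<|\beta_b|$. Then $M$ is bijective.
\end{lem}

\noindent{\bf Proof:}
If $\sum_b\lambda_bMb=0$ and some $\lambda_b\neq0$, then
\[
\sum_b|\lambda_b\beta_b|=\Big\|\sum_b\lambda_b(Mb-\beta_bb)\Big\|<\sum_b|\lambda_b\beta_b|,
\]
which is absurd.
$\hfill\Box$\\

Up to transposition, reversal of the words and a factor $-2$, the matrix of $M^1_s$ is the submatrix of the matrix in \cite[Section 5]{JL} given by the indices with all entries at least $3$. The case $\kappa=1$ of the next proposition is therefore contained in the estimates of Jin and Li. Their argument applies equally to $\kappa=0$.

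\begin{prop}\label{three}
For $s\leq3$ and $\kappa\in\{0,1\}$, the map $\Psi^{\kappa}_s$ is bijective.
\end{prop}

\noindent{\bf Proof:}
Let $1\leq s\leq3$. Since $\sum_{i=1}^{n-1}\binom{2n}{2i}=2^{2n-1}-2$, we have $\|d_n(y_l)\|\leq2^{2n}-4$. So for a word $w$ of length $s-1\leq2$,
\[
\big\|M^{\kappa}_s(wy_n)+(2^{2n+1}-2)\,wy_n\big\|\leq1+2(2^{2n}-4)<2^{2n+1}-2 .
\]
By Lemma \ref{dom}, applied in each weight, $M^{\kappa}_s$ is bijective. Now use \eqref{rec}.
$\hfill\Box$

\section{Runs of arbitrary length}\label{long}

\subsection{The calculation for the entries $3,5,7$}

The estimate above fails for long words, because $d_n$ acts on every letter. For the letters $y_1,y_2,y_3$ it turns out that only one of the three derivations is not inner. We remove the corresponding operator by Lazard elimination.

Let $\overline{T}=\Q\langle y_1,y_2,y_3\rangle\subset T'$, and let $q:T'\to\overline{T}$ be the algebra homomorphism which fixes $y_1,y_2,y_3$ and kills $y_l$ for $l\geq4$.

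\begin{prop}\label{small}
For $\kappa\in\{0,1\}$, the restriction of $q\circ\Psi^{\kappa}$ to $\overline{T}$ is a bijection onto $\overline{T}$.
\end{prop}

\noindent{\bf Proof:}
\emph{Step 1: the operators on $\overline{T}$.}
Every term of $d_n(y_l)$ contains a letter of index greater than $l$. So the $\psi^\kappa_n$ preserve the kernel of $q$ and induce operators on $\overline{T}$. By \eqref{dn}, on $\overline{T}$ we have $d_1=0$ and
\begin{align*}
d_2(y_1)&=6[y_2,y_1], & d_2(y_2)&=6[y_3,y_1], & d_2(y_3)&=0,\\
d_3(y_1)&=15[y_3,y_1], & d_3(y_2)&=15[y_3,y_2], & d_3(y_3)&=0 .
\end{align*}
Thus $d_3=15(L_3-R_3)$. Write $d_2=6d+6d'$, where $d$ and $d'$ are the derivations with
\[
d(y_1)=[y_2,y_1],\qquad d'(y_2)=[y_3,y_1],
\]
each of which kills the other two letters. The induced operators are
\[
\psi_1=-6R_1-\kappa L_1,\qquad
\psi_2=\theta+6d',\qquad
\psi_3=-141R_3+(15-\kappa)L_3,
\]
where
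\[
\theta=-30R_2-\kappa L_2+6d .
\]

Let $\Theta:\overline{T}\to\overline{T}$ be defined like $\Psi^\kappa$, but from the operators $\psi_1,\theta,\psi_3$. It preserves the degree in $y_3$. Since $d'$ raises this degree, so does $q\Psi^{\kappa}-\Theta$. The weight spaces are finite-dimensional, so it suffices to show that $\Theta$ is surjective. Its image $N$ is the smallest subspace of $\overline{T}$ which contains $1$ and is stable under $\psi_1$, $\theta$ and $\psi_3$.

\emph{Step 2: elimination of $\theta$.}
For $j\geq0$ put
\[
u_j=\ad(y_2)^jy_1,\qquad v_j=\ad(y_2)^jy_3,
\]
and let $B$ be the subalgebra that they generate. By Lazard elimination and the Poincar\'e--Birkhoff--Witt theorem \cite[Chapter 0]{Reu}, $B$ is the free associative algebra on the $u_j$ and $v_j$, and
\begin{equation}\label{laz}
\overline{T}=\bigoplus_{i\geq0}By_2^{\,i}.
\end{equation}
We have $d(u_j)=u_{j+1}$ and $d(v_j)=0$. Left and right multiplications commute, so for every $z\in\overline{T}$
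\[
[\theta,R_z]=R_{30[y_2,z]+6d(z)},\qquad [\theta,L_z]=L_{-\kappa[y_2,z]+6d(z)} .
\]
By induction on $j$, with the convention $0^0=1$, we get
\begin{align*}
\ad(\theta)^j\psi_1&=-6\cdot36^{j}\,R_{u_j}-\kappa(6-\kappa)^j\,L_{u_j},\\
\ad(\theta)^j\psi_3&=-141\cdot30^{j}\,R_{v_j}+(15-\kappa)(-\kappa)^j\,L_{v_j}.
\end{align*}
Hence, for every free generator $z\in\{u_j,v_j:j\geq0\}$ of $B$, the space $N$ is stable under an operator
\[
\chi_z=\beta_zR_z+\alpha_zL_z\qquad\text{with}\quad|\alpha_z|<|\beta_z| .
\]

\emph{Step 3: $B\subset N$.}
Let $B_s$ be the span of the monomials of length $s$ in the free generators of $B$. For $s\geq1$ consider the endomorphism of $B_s$ given on these monomials by
\[
wz\mapsto\chi_z(w)=\beta_z\,wz+\alpha_z\,zw .
\]
It preserves the weight, and it is bijective by Lemma \ref{dom}. So $B_s=\sum_z\chi_z(B_{s-1})$. Since $B_0=\Q\subset N$, induction on $s$ gives $B\subset N$.

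\emph{Step 4: $N=\overline{T}$.}
The algebra $B$ is stable under $d$ and $\ad(y_2)$. For $b\in B$ we have
\[
\theta(by_2^{\,i})=-(30+\kappa)\,by_2^{\,i+1}+\big(6d(b)-\kappa[y_2,b]\big)y_2^{\,i}.
\]
So $By_2^{\,i}\subset N$ implies $By_2^{\,i+1}\subset N$. By Step 3 and \eqref{laz}, $N=\overline{T}$.
$\hfill\Box$

\subsection{Proofs of the main results}\mbox{}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $\pi$ be the projection of $T$ which fixes the good words and kills all other words. On $T'_s$ it is the identity if $s\leq3$, and it is $q$ if $s\geq4$. By Propositions \ref{three} and \ref{small},
\[
\pi\Psi^{\kappa}(T'_s)=\pi(T'_s)\qquad(s\geq0,\ \kappa\in\{0,1\}).
\]
A word is good exactly when all its segments are good. So, by Proposition \ref{tri}, the map $\pi\Phi$ is block triangular with respect to shapes, and its diagonal block for the shape $(j;s_0,\dots,s_j)$ is
\[
(-2)^j\,\pi\Psi^0_{s_0}\otimes\pi\Psi^1_{s_1}\otimes\cdots\otimes\pi\Psi^1_{s_j}.
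\]
This block maps onto the span of the good words of that shape. Words of a given length have finitely many shapes. Descending induction on the shape gives $\pi\Phi(T)=\pi(T)$.

Suppose that $\sum_w\lambda_wZ(w)=0$ is a nontrivial relation among good words. Let $r$ be the largest length of a word with $\lambda_w\neq0$. Let $\lambda$ be the linear form on $T$ which takes the value $\lambda_w$ on each good word $w$ of length $r$ and vanishes on all other words. Apply any product of $r$ derivations $\partial_m$ to the relation. The shorter words contribute nothing, because their values lie in $C_{r-1}$. By Proposition \ref{matrix} we get $\lambda\circ\Phi=0$. Since $\lambda=\lambda\circ\pi$ and $\pi\Phi(T)=\pi(T)$, this forces $\lambda=0$, a contradiction.
$\hfill\Box$\\

\noindent{\bf Proof of Theorem \ref{count}:}
A totally odd index which is not good has a run with at least four entries, one of which is at least $9$. Its weight is therefore at least $18$. As $\dim\cO_k=F_k$, Theorem \ref{main} gives $(i)$.

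For $(ii)$, let $g_k$ be the number of good indices of weight $k$. Put $X=t^3/(1-t^2)$ and $Y=t^3+t^5+t^7$. The good segments, including the empty one, are counted by
\[
S(t)=1+X+X^2+X^3+\frac{Y^4}{1-Y},
\]
and so
\[
\sum_{k\geq0}g_kt^k=\frac{S(t)}{1-tS(t)} .
\]
At $t=0.619$ we have $X>0.3845$ and $0.3628<Y<0.363$. Hence $S(t)$ converges there, $S(t)>1.6163$ and $tS(t)>1$. Let $t_0<0.619$ be the positive solution of $tS(t)=1$. The series $tS(t)$ has nonnegative coefficients and a nonzero linear term. Therefore $t_0$ is a simple zero of $1-tS(t)$, and it is the only zero with $|t|\leq t_0$. It follows that $g_k\sim c\,t_0^{-k}$ for some $c>0$. Since $1/t_0>1/0.619>1.615$, Theorem \ref{main} gives $(ii)$.
$\hfill\Box$\\

\noindent{\bf Proof of Theorem \ref{fin}:}
Part $(i)$ follows by applying Proposition \ref{per} to Theorem \ref{count}$(i)$.

All totally odd indices of depth at most three are good. By Theorem \ref{main} and the dimension count after Lemma \ref{dual}, the corresponding elements $Z(\mathbf{k})$ of weight $k$ form a basis of $C_3\cap\cO_k$. A symmetric Euler sum of depth $r$ lies in $C_r$. If $k$ is odd, there is no totally odd index of weight $k$ and depth four, so $C_4\cap\cO_k=C_3\cap\cO_k$. Proposition \ref{per} now gives $(ii)$.
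$\hfill\Box$\\

\noindent{\bf Proof of Theorem \ref{equiv}:}
Evaluate the basis of Lemma \ref{dual} on the totally odd elements $Z(\mathbf{k})$ of weight $k$. This gives a square matrix, which is invertible exactly when Conjecture \ref{mkmy} holds in weight $k$. It is block triangular with respect to depth. By Proposition \ref{matrix}, its diagonal blocks are the components of $\Phi$. So the conjecture holds in all weights if and only if $\Phi$ is bijective.

By Proposition \ref{tri}, the diagonal blocks of $\Phi$ are nonzero multiples of the maps $\Psi^0_{s_0}\otimes\Psi^1_{s_1}\otimes\cdots\otimes\Psi^1_{s_j}$. The shapes $(0;s)$ and $(1;0,s)$ give $\Psi^0_s$ and $\Psi^1_s$ themselves. Thus $\Phi$ is bijective if and only if all $\Psi^\kappa_s$ are. By \eqref{rec}, this holds if and only if all $M^\kappa_s$ are bijective.
$\hfill\Box$

\begin{rem}
The proof of Proposition \ref{small} does not extend as it stands to the entry $9$. We have $d_2(y_3)=6[y_4,y_1]$ and $d_4(y_1)=28[y_4,y_1]+42[y_3,y_2]$. So the pairs of entries $\{5,7\}$ and $\{3,9\}$ are carried into one another, and the triangularity used in Step 1 is lost.
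\end{rem}

\end{document}
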